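\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[Huygens' principle for symmetric systems]{Huygens' principle for symmetric hyperbolic systems and plane sections of slowness surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

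\begin{abstract}
Let $A_1,A_2,A_3$ be Hermitian matrices of the same size and let $L=\dd_t+\sum_j A_j\dd_j$. Nothing is assumed about the multiplicities of the characteristics. The system $L$ satisfies Huygens' principle if its fundamental solution is carried by the rays.

After showing that this principle forces the curved components of the slowness surface to be quadrics, along which the spectral projectors are biharmonic, we solve Hadamard's problem for this class: $L$ satisfies Huygens' principle if and only if it is an orthogonal sum of explicit systems, which we call bouquets. Transport equations and Weyl's equation are bouquets, and there are irreducible bouquets whose wave front consists of any prescribed number of ellipsoids. In any number of space variables, when the multiplicities are constant, we further obtain that only sums of transport equations and massless Dirac systems satisfy the principle.
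\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A_1,\ldots,A_n$ be Hermitian $N\times N$ matrices, with $n\geq2$, and let $A(\xi):=\sum_j\xi_jA_j$. Consider the symmetric hyperbolic system and its symbol
$$
L:=\dd_t+\sum_{j=1}^nA_j\dd_j,\qquad P(\tau,\xi):=\tau I+A(\xi).
$$
The solution of $Lu=0$ with initial value $\delta_0I$ is $t^{-n}W(x/t)$, where $W$ is the compactly supported distribution whose Fourier transform is $e^{-iA(\xi)}$. The \emph{ray surface} $\Sigma$ is the closure of the set of group velocities $\nabla\lambda(\xi)$, where $\lambda(\xi)$ is an eigenvalue of $A(\xi)$ and $\xi$ is generic. The system satisfies \emph{Huygens' principle} if
$$
\supp W\subset\Sigma,
$$
that is, if a flash travels along the rays and leaves no tail behind it.

Hadamard's problem \cite{Had} asks for all the equations of a given class which satisfy Huygens' principle. For scalar second order equations with constant principal part in three space variables, Mathisson showed that there is only the wave equation, up to trivial transformations \cite{Mat}. Other examples appear in higher dimensions and on curved space-times; see \cite{Gun,BSW}. For constant coefficients and arbitrary order, the theory of Petrovsky \cite{Pet} and of Atiyah, Bott and G\aa rding \cite{ABG} gives homological criteria for a region to be a \emph{lacuna}, meaning that the fundamental solution vanishes there. It does not provide a list of the systems which have no tail.

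For symmetric systems in two space variables, the lacunas were determined by Bazer and Yen \cite{BY}. The distribution $W$ is also known as the Weyl calculus of the matrices $A_j$ \cite{And,Nel} and as their Wigner distribution \cite{SW}, and its support has been studied under these names; see \cite{Jef}. For $n=3$ the classical systems without tail are the commuting matrices, which give transport equations, and the Pauli matrices, which give Weyl's equation. To the best of our knowledge, no classification was available in this dimension. One difficulty is that multiple characteristics cannot be ignored there \cite{Lax}.

In this paper we give the classification. It contains systems of a new kind, all of which have multiple characteristics. Our results come in two parts: I) three space variables, with arbitrary multiplicities, and II) any number of space variables, with constant multiplicities. Terms of order zero are not considered.

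\smallskip\noindent
I) Let $n=3$. A \emph{bouquet} is a system whose symbol has the block form
\begin{equation}\label{eq:bouquet}
P=\begin{pmatrix}\ell\, I_r & C(\xi)\\ C(\xi)^* & \diag(m_1,\ldots,m_p)\end{pmatrix},\qquad r\geq1,\; p\geq0,
\end{equation}
where $\ell,m_1,\ldots,m_p$ are real linear forms in $(\tau,\xi)$, monic in $\tau$, and where the columns $c_1,\ldots,c_p$ of $C$ are linear mappings $\R^3\to\C^r$ such that:

(a) $c_j(\xi)$ is orthogonal to $c_k(\xi)$ for all $j\neq k$ and all $\xi\in\R^3$;

(b) each $c_k$ vanishes at some $\nu_k\in\R^3\setminus0$;

(c) each quadratic form $q_k:=\ell m_k-|c_k|^2$ is non-degenerate on $\R^4$.

\noindent
We say that a semi-algebraic subset of $\R^3$ is \emph{curved} if, outside a semi-algebraic subset of dimension at most one, it is a smooth surface (possibly empty) whose Gauss curvature does not vanish.

\medskip\noindent
{\bf Theorem I.} {\em Let $n=3$. The following statements are equivalent:
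\\
1) $L$ satisfies Huygens' principle;
\\
2) the support of $W$ lies in a curved semi-algebraic set;
\\
3) in some orthonormal basis of $\C^N$, the system $L$ is a direct sum of bouquets.}

\medskip
Transport equations are the case $p=0$, and Weyl's equation has $r=p=1$. The ray surface of an irreducible bouquet is a point, or a union of ellipsoids tangent to one another at a common point (Remark \ref{rmk:tangent}). Any number of distinct ellipsoids can occur (Example \ref{ex:many}). Thus an irreducible system can be birefringent and still satisfy Huygens' principle.

\smallskip\noindent
II) We call $L$ a \emph{Dirac system} if $(A(\xi)-(c\cdot\xi)I)^2=Q(\xi)I$ for some $c\in\R^n$ and some positive definite quadratic form $Q$.

\medskip\noindent
{\bf Theorem II.} {\em Let $n\geq2$, and assume that the eigenvalues of $A(\xi)$ have constant multiplicities on $\R^n\setminus0$. Then $L$ satisfies Huygens' principle if and only if it is an orthogonal sum of transport equations and, when $n$ is odd, of Dirac systems.}

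\medskip
Both proofs start from the small ovals which planes cut on the slowness surface. If there is no tail, the integral of the spectral projector over such an oval is a polynomial function of the height of the plane. This is a local form of the Herglotz--Petrovsky formulas \cite{Pet,ABG}. For $n=3$ we combine it with the monodromy of generic plane sections, a method which comes from the theory of lacunas and from the work of Arnold and Vassiliev on Newton's theorem about ovals \cite{Vas}. For Theorem II we combine it with the characterization of ellipsoids by polynomial sections, due to Agranovsky \cite{Agr} and to Koldobsky, Merkurjev and Yaskin \cite{KMY}.

\medskip
Here is the plan of the paper. Section \ref{sec:misc} fixes the notation and recalls standard facts. Section \ref{sec:sections} deals with plane sections. Section \ref{sec:monodromy} shows that curved components are quadrics. Section \ref{sec:biharmonic} determines the spectral projector along a quadric, and Section \ref{sec:petals} turns this into a block form of the symbol. Theorem I is proved in Section \ref{sec:three}, which also contains examples. Theorem II is proved in Section \ref{sec:constant}.

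\section{Miscellaneous}\label{sec:misc}

We write $X=(\tau,\xi)$ and $e_0=(1,0)$. The adjoint of a matrix or of a column vector $v$ is $v^*$. For a polynomial matrix, the adjoint is taken on the coefficients. Factors of $\det P$ are always taken monic in $\tau$.

A \emph{change of frame} replaces $P(\tau,\xi)$ with $P(\tau+c\cdot\xi,T\xi)$, where $c\in\R^n$ and $T\in GL_n(\R)$. It moves $W$ and $\Sigma$ by the same affine mapping, and it preserves all the properties in Theorems I and II.

\medskip
A real form $F(\tau,\xi)$, monic in $\tau$, is \emph{hyperbolic} if all its roots $\tau$ are real whenever $\xi$ is real. Every irreducible factor of $\det P$ over $\C$ has only real roots for real $\xi$, hence is real and hyperbolic. We shall use the following result.

\smallskip\noindent
{\bf Theorem} (G\aa rding \cite{Gar}). {\em Let $F$ be hyperbolic and let $\lambda(\xi)$ be the largest number such that $F(-\lambda(\xi),\xi)=0$. The function $\lambda$ is convex. If $\lambda(\xi_1)<1$, every real projective line through $[-1:\xi_1]$ meets $\{F=0\}$ at real points only.}

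\smallskip
A hyperbolic form $F$ has a unique fundamental solution $E_F$ supported in $\{t\geq0\}$ \cite[Section 12.5]{Hor}. The distribution $\cE(G/F):=G(\dd)E_F$, where $G$ is a polynomial, depends only on the fraction $G/F$, and depends on it linearly. On $\{t>0\}$ we have $\cE(P^{-1})=t^{-n}W(x/t)$. Applying $L$ gives
\begin{equation}\label{eq:W}
\sum_j(A_j-x_jI)\,\dd_jW=nW.
\end{equation}

A \emph{Lorentz form} is a form $q=(\tau+c\cdot\xi)^2-Q(\xi)$ with $Q$ positive definite. A change of frame turns it into $\tau^2-|\xi|^2$. Its group velocities fill an ellipsoid $\Sigma_q$.

\medskip
Let $\Omega\subset\R^n\setminus0$ be the Zariski open cone where $A(\xi)$ has the largest possible number of distinct eigenvalues. On $\Omega$ the distinct eigenvalues $\lambda_j$ and the orthogonal spectral projectors $\Pi_j$ are analytic and semi-algebraic, positively homogeneous of degrees $1$ and $0$ respectively. Each $-\lambda_j(\xi)$ is a simple root of exactly one irreducible factor $F$ of $\det P$, and the rank of $\Pi_j(\xi)$ is the exponent of $F$ in $\det P$. The ray surface $\Sigma$ is the closure of $\bigcup_j\nabla\lambda_j(\Omega)$. It is semi-algebraic, of dimension at most $n-1$.

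\begin{definition}
The distribution $W$ is \emph{thin} if its support lies in the zero set of a non-zero real polynomial.
\end{definition}

Huygens' principle implies that $W$ is thin, and thinness passes to orthogonal summands.

\medskip
Assume now that $n=3$. An irreducible factor $F$ of $\det P$ is \emph{curved} if one of the eigenvalues belonging to $F$ has a Hessian of rank $2$ at some point of $\Omega$. The minors of this Hessian are rational functions on $\{F=0\}$, and the graph of any root over any open subset of $\R^3$ is Zariski dense in $\{F=0\}$. So all the eigenvalues belonging to a curved factor have a Hessian of rank $2$ generically. A curved factor of degree $2$ is a Lorentz form.

Where the Hessian of $\lambda_j$ has rank $2$, the mapping $\nabla\lambda_j$ immerses the unit sphere as a surface with normal $\xi$, whose Gauss curvature is therefore non-zero. The rest of $\Sigma$ has dimension at most one. Hence $\Sigma$ is a curved set.

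\section{Plane sections of slowness surfaces}\label{sec:sections}

In this section $n\geq2$ is arbitrary. We first separate the contributions of the eigenvalues.

\begin{lemma}\label{lem:separate}
If $W$ is thin, there is a non-zero real polynomial $G$ such that, for each $j$,
$$
G(i\dd_\xi)\big(\Pi_je^{-i\lambda_j}\big)=0\quad\text{on }\Omega.
$$
\end{lemma}

\begin{proof}
Since $W$ has compact support, a high enough power $G$ of a polynomial vanishing on $\supp W$ satisfies $GW=0$ \cite[Theorem 2.3.3]{Hor}. Thus $G(i\dd_\xi)$ annihilates $e^{-iA}=\sum_j\Pi_je^{-i\lambda_j}$. Write $G(i\dd_\xi)(\Pi_je^{-i\lambda_j})=b_je^{-i\lambda_j}$. For a fixed $\xi\in\Omega$, each $b_j(\rho\xi)$ is a polynomial in $1/\rho$, and $\sum_jb_j(\rho\xi)e^{-i\rho\lambda_j(\xi)}=0$ for all $\rho>0$. The numbers $\lambda_j(\xi)$ being distinct, every $b_j$ vanishes.
\end{proof}

Let $\lambda$ be one of the eigenvalues and $\Pi$ its projector. A point $\xi_0\in\Omega$ is a \emph{convex point} of the slowness surface $\{\lambda=1\}$ if $\lambda(\xi_0)=1$ and the Hessian of $\lambda$ at $\xi_0$ is non-negative of rank $n-1$. Let $x_0:=\nabla\lambda(\xi_0)$. For $x$ near $x_0$, the function $x\cdot\xi$ has a non-degenerate local maximum on $\{\lambda=1\}$ near $\xi_0$. Its value $\mu(x)$ is analytic in $x$, and $\mu(x_0)=1$.

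For $(t,x)$ near $(1,x_0)$ we define
\begin{equation}\label{eq:J}
J(t,x):=\int\Pi(\xi)\,\delta(\lambda(\xi)-1)\,\delta(t-x\cdot\xi)\,\rd\xi,
\end{equation}
the integral being taken near $\xi_0$. It is the integral of $\Pi$ over the small oval which the hyperplane $\{x\cdot\xi=t\}$ cuts on the slowness surface. By the analytic Morse lemma with parameters,
\begin{equation}\label{eq:morse}
J(t,x)=(\mu(x)-t)_+^{\frac{n-3}{2}}\,j(t,x),
\end{equation}
where $j$ is analytic and $j(1,x_0)$ is a positive multiple of $\Pi(\xi_0)$.

\begin{proposition}\label{prop:sections}
Assume that $W$ is thin and that $\xi_0$ is a convex point. Then $n$ is odd, and $\dd_t^{n-1}J=0$ at all the points $(t,x)$ near $(1,x_0)$ such that $t<\mu(x)$.
\end{proposition}

\begin{proof}
Choose a conic neighbourhood of $\xi_0$ in $\Omega$ on which the slowness surface is strictly convex and $\nabla\lambda$ separates rays. Let $\chi$ be a real smooth function on $\R^n\setminus0$, homogeneous of degree $0$, supported in this cone and equal to $1$ near $\xi_0$. For $t>0$ let
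$$
u(t,x):=(2\pi)^{-n}\int\chi\,\Pi\,e^{i(x\cdot\xi-t\lambda)}\,\rd\xi=t^{-n}u(1,x/t).
$$
Cutting $\chi$ off near the origin changes $u$ by a smooth function. After this cut-off, Lemma \ref{lem:separate} shows that the Fourier transform of $G\cdot u(1,\cdot)$ is $b\,e^{-i\lambda}$, where $b$ is a symbol supported in $\supp\chi$ which vanishes for large $\xi$ in a conic neighbourhood of $\xi_0$. For $x$ near $x_0$, the gradient $x-\nabla\lambda(\xi)$ of the phase stays away from $0$ at the large points of $\supp b$. Hence $G(x/t)\,u(t,x)$ is smooth near $(1,x_0)$, and so is its adjoint $G(x/t)\,u^*(t,x)$.

Write $\xi=\rho\eta$ with $\lambda(\eta)=1$, so that $\rd\xi=\rho^{n-1}\rd\rho\;\delta(\lambda(\eta)-1)\rd\eta$. The integrals defining $u$ and $(-1)^{n-1}u^*$ add up to an integral over all $\rho\in\R$, which gives
$$
u+(-1)^{n-1}u^*=(2\pi)^{1-n}(i\dd_t)^{n-1}J.
$$
Therefore $G(x/t)\,\dd_t^{n-1}J$ is smooth near $(1,x_0)$. It vanishes for $t>\mu(x)$, so it is flat along $\{t=\mu(x)\}$. On the other hand, for $t<\mu(x)$ Equation \eqref{eq:morse} gives
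$$
\dd_t^{n-1}J=(\mu(x)-t)^{-\frac{n+1}{2}}j_1(t,x),
$$
with $j_1$ analytic near $(1,x_0)$. Thus $G(x/t)j_1$ is analytic and flat, and $j_1=0$. If $n$ were even, $j_1(1,x_0)$ would be a non-zero multiple of $j(1,x_0)$, which is impossible.
\end{proof}

We shall need the following consequence in the plane, where much more is known \cite{BY}. The end of its proof recovers a theorem of Motzkin and Taussky \cite{MT}.

\begin{corollary}\label{cor:plane}
If $n=2$ and $W$ is thin, then $A_1$ and $A_2$ commute.
\end{corollary}

\begin{proof}
The largest eigenvalue $\lambda$ is convex. If its Hessian were non-zero at a point of $\Omega$, a change of frame would produce a convex point, contradicting Proposition \ref{prop:sections}. So $\lambda(\xi)=c\cdot\xi$ on an open set $U$, and $B(\xi):=(c\cdot\xi)I-A(\xi)$ is non-negative on $U$.

Take $\xi_0\in U$ and $v\neq0$ with $B(\xi_0)v=0$. The linear function $v^*B(\xi)v$ has a local minimum at $\xi_0$, hence vanishes identically. Thus $B(\xi)v=0$ on $U$, and $v$ is a common eigenvector of $A_1$ and $A_2$. We conclude by induction, applied to the orthogonal complement of $v$.
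\end{proof}

\section{Curved factors and monodromy}\label{sec:monodromy}

From here until the end of Section \ref{sec:three} we assume that $n=3$.

\begin{proposition}\label{prop:quadric}
If $W$ is thin, every curved factor $F$ of $\det P$ is a Lorentz form.
\end{proposition}

\begin{proof}
Let $\lambda$ be the largest eigenvalue belonging to $F$. It is convex. After a change of frame, $\{\lambda=1\}$ contains a non-empty open set $U$ of convex points.

Let $\overline S\subset\C\mathbb{P}^3$ be the irreducible surface $\{F=0\}$. We use $\xi\mapsto[-1:\xi]$ as an affine chart. Choose an algebraic Whitney stratification of $\overline S$ whose open stratum $S$ lies in this chart and in $\{\dd_\tau F\neq0\}$. Let $B$ be the Zariski open set of the $b=(t,x)\in\C\times(\C^3\setminus0)$ such that the projective plane $H_b=\{x\cdot\xi=t\}$ is transverse to all the strata. By Bertini's theorem and Thom's isotopy lemma, the curves $C_b:=S\cap H_b$ are smooth and connected, and form a locally trivial family over $B$. Let $\overline C_b$ be the smooth projective completion of $C_b$.

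Since $F$ is curved, the dual variety of $\overline S$ is a surface. By biduality, a general tangent plane of $\overline S$ is tangent to $S$ at a single point, and this dual surface is not contained in the dual variety of a stratum of dimension at most one. As $U$ is Zariski dense in $\overline S$, we can choose $\xi_0\in U\cap S$ whose tangent plane $H_{(1,x_0)}$ is transverse to all the strata except at $\xi_0$.

Fix a small $\varepsilon>0$ and let $b:=(1-\varepsilon,x_0)$. Let $O\subset C_b$ be the small real oval near $\xi_0$. The loop $\theta\mapsto(1-\varepsilon e^{i\theta},x_0)$ lies in $B$ and its vanishing cycle is $O$. Its monodromy $T$, on $H_1(C_b)$ and on $H_1(\overline C_b)$, is given by the Picard--Lefschetz formula
\begin{equation}\label{eq:PL}
T\gamma=\gamma\pm(\gamma\cdot O)\,O.
\end{equation}

\begin{claim}\label{claim:zero}
The class of $O$ in $H_1(\overline C_b;\Q)$ is zero.
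\end{claim}

\begin{proof}[Proof of the claim]
The Gelfand--Leray form $\rd\xi/\rd\lambda$ is the restriction of $\dd_\tau F\cdot\rd\xi/\rd_\xi F$, which is a regular $2$-form on $S$. Dividing by $\rd(x\cdot\xi)$ gives a regular $1$-form on each curve of the family. Its period $J_\gamma$ over a class $\gamma\in H_1(C_b)$ is a multivalued holomorphic function on $B$.

At real points near $b$, the period $J_O$ is a non-zero constant multiple of the trace of \eqref{eq:J}. Hence $J_O(b)\neq0$, and $\dd_t^2J_O=0$ by Proposition \ref{prop:sections}. If $\gamma$ lies in the monodromy orbit of $O$, then $\dd_t^2J_\gamma=0$ by analytic continuation. So $J_\gamma(t,x_0)$ is affine in $t$, and returns to its initial value along our loop. By \eqref{eq:PL} we get $\gamma\cdot O=0$.

Let $V'\subset H_1(\overline C_b;\Q)$ be spanned by the orbit of $O$. Over a Zariski open subset of $B$, whose fundamental group maps onto that of $B$, the completed curves form a smooth projective family. The monodromy of such a family is semisimple \cite[Th\'eor\`eme 4.2.6]{Del}, so $V'$ has an invariant complement $V''$. For $\gamma\in V''$ we have $T\gamma-\gamma\in V'\cap V''=0$. If the class of $O$ were non-zero, it would therefore be orthogonal to $V''$. It is also orthogonal to $V'$, which contradicts the non-degeneracy of the intersection form.
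\end{proof}

By Claim \ref{claim:zero}, the oval cuts $\overline C_b$ into two pieces. Complex conjugation fixes $O$ pointwise and reverses the orientation, so it exchanges the pieces. Thus $O$ contains all the real points of $C_b$.

The oval bounds the convex set $\{\lambda\leq1\}\cap H_b$. Take a point $\xi_1$ inside it, so that $\lambda(\xi_1)<1$. A general real line of $H_b$ through $\xi_1$ meets $C_b$ in $\deg F$ distinct points, which are real by G\aa rding's theorem. It meets $O$ in exactly two points. Hence $\deg F=2$.
\end{proof}

\section{On biharmonic fields of projectors}\label{sec:biharmonic}

Let $\Delta$ be the Laplacian of the unit sphere $\bS^2$.

\begin{definition}
An \emph{admissible field} is a rational mapping $\Pi$ on $\bS^2$, whose values are orthogonal projectors of $\C^N$, such that
$$
A(\omega)\Pi(\omega)=\Pi(\omega)\quad\text{and}\quad\Delta(\Delta+2)\Pi=0
$$
wherever it is defined.
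\end{definition}

The trace of such a field is a rational function with integer values, so its rank is constant.

\begin{lemma}\label{lem:admissible}
Assume that $W$ is thin and that $\tau^2-|\xi|^2$ divides $\det P$. The spectral projector $\Pi$ of the eigenvalue $|\xi|$ is an admissible field.
\end{lemma}

\begin{proof}
On $\Omega\cap\bS^2$ the minimal polynomial of $A(\omega)$ is $(Y-1)m(Y,\omega)$ for a polynomial $m$, and $\Pi=m(A(\omega),\omega)/m(1,\omega)$ is rational. Every point of $\Omega\cap\bS^2$ is a convex point. For $|x|=1$, the matrix $J(t,x)/2\pi$ is the mean of $\Pi$ over the circle $\{\omega\cdot x=t\}$. As $t\to1$ this mean is
$$
\Pi(x)+\frac{1-t}{2}\,\Delta\Pi(x)+\frac{(1-t)^2}{16}\,\Delta(\Delta+2)\Pi(x)+O\big((1-t)^3\big).
$$
Indeed the coefficients are given by rotation invariant differential operators, which are identified on spherical harmonics by expanding the Legendre polynomials at $t=1$. By Proposition \ref{prop:sections} the mean is affine in $t$.
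\end{proof}

We use a stereographic coordinate $z$. We write $w$ for $\bar z$, and treat $z$ and $w$ as independent variables in identities between rational functions. Thus
$$
\omega=\frac{(z+w,\,-i(z-w),\,1-zw)}{1+zw},\qquad\Delta=(1+zw)^2\dd_z\dd_w,
$$
and a direct computation gives $\Delta(\Delta+2)f=(1+zw)^3\,\dd_z^2\dd_w^2\big((1+zw)f\big)$. For an admissible field $\Pi$ we set
$$
R:=(1+zw)\Pi,\qquad D:=\tfrac12(1+zw)(I-A(\omega))=a+bz+b^*w+dzw.
$$
The matrices $a,b,d$ are constant, and $a$ and $d$ are Hermitian. We have
\begin{equation}\label{eq:R}
a+d=I,\qquad DR=RD=0,\qquad R^2=(1+zw)R,\qquad\dd_z^2\dd_w^2R=0.
\end{equation}
A linear combination of $1,z,w,zw$ is called \emph{bi-affine}. The bi-affine functions are exactly the products of $1+zw$ with the affine functions of $\omega$.

\begin{lemma}\label{lem:fractions}
There are distinct points $z_i\in\C$, finite in number, constant matrices $\alpha_i,\alpha_\infty$ and a bi-affine matrix $R_0$ such that
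\begin{equation}\label{eq:fractions}
R=R_0+\sum_i\Big(\alpha_i\frac{z-z_i}{w-\bar z_i}+\alpha_i^*\frac{w-\bar z_i}{z-z_i}\Big)+\alpha_\infty w^2+\alpha_\infty^*z^2 .
\end{equation}
\end{lemma}

\begin{proof}
Locally, the last equation of \eqref{eq:R} means that
$$
R=f_1(z)+wf_2(z)+f_3(w)+zf_4(w).
$$
Let $I_z$ and $I_w$ be the operators of affine interpolation at two general values of $z$ and of $w$ respectively. Then $R=I_zR+I_wR-I_zI_wR$, so the $f_k$ can be taken rational. We expand them in partial fractions.

At a point $z_i$, writing $z-z_i=\rho e^{i\theta}$, the polar part of $R$ is a combination of the functions $\rho^{-k}e^{\pm ik\theta}$ and $\rho^{1-k}e^{\pm i(k+1)\theta}$ with $k\geq1$. Those which carry the same power of $\rho$ have distinct frequencies. Since $\|R\|\leq1+|z|^2$, only the terms $e^{\pm2i\theta}$ survive. By the same bound the polynomial part has degree at most two. Finally $R$ is Hermitian, which pairs the coefficients as stated.
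\end{proof}

So $\Pi$ is analytic on the sphere outside finitely many \emph{singular points}, namely those, possibly including $\infty$, whose matrix $\alpha_i$ is non-zero. Up to a non-zero factor, $\alpha_i$ is the coefficient of $e^{2i\theta}$ in the limit of $\Pi$ at this point along the direction $\theta$, measured in a local holomorphic coordinate. Rotating the coordinates thus multiplies each $\alpha_i$ by a non-zero scalar.

\begin{lemma}\label{lem:alpha}
For all singular points $i$ and $j$ we have $\alpha_j\alpha_i=0$. If $i\neq j$, we also have $\alpha_i\alpha_j^*=0$.
\end{lemma}

\begin{proof}
After a rotation, $\infty$ is not singular. The double pole of $R^2=(1+zw)R$ along $w=\bar z_i$ gives $\alpha_i^2=0$. The residues of $DR=RD=0$ along the same line give
\begin{equation}\label{eq:residue}
D(z,\bar z_i)\,\alpha_i=\alpha_i\,D(z,\bar z_i)=0\quad\text{for all }z.
\end{equation}
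Let $i\neq j$. The matrix $\alpha_jD(z,w)\alpha_i$ is affine in $w$ and vanishes at $w=\bar z_i$ and at $w=\bar z_j$, so it vanishes identically. Since $a+d=I$, we get $\alpha_j\alpha_i=0$.

The iterated residue of $R^2=(1+zw)R$ at $z=z_j$, $w=\bar z_i$ gives $\alpha_i\alpha_j^*+\alpha_j^*\alpha_i=0$. Therefore $m:=\alpha_i\alpha_j^*$ satisfies
$$
m^*m=-\alpha_j\,(\alpha_i^*\alpha_j^*)\,\alpha_i=0. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:section}
Let $\Pi$ be a non-zero admissible field. There is a non-zero affine mapping $v:\bS^2\to\C^N$ which vanishes at some point of $\bS^2$ and satisfies $\Pi v=v$.
\end{lemma}

\begin{proof}
Assume first that $\Pi$ has no singular point, so that it is affine. The ranges of $\Pi(\omega)$ and $\Pi(-\omega)$ lie in the eigenspaces of $A(\omega)$ for $1$ and $-1$, hence are orthogonal. Fix $\omega_0$ and a vector $y\neq0$ in the range of $\Pi(-\omega_0)$. Then $v:=\Pi y$ is non-zero and vanishes at $\omega_0$.

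\smallskip
Assume now that there is a singular point. We rotate it to $z=0$ and call its matrix $\alpha$. Choose a vector $y$ such that $e:=\alpha\alpha^*y\neq0$. By Lemma \ref{lem:alpha},
$$
R\,\alpha^*y=R_0\,\alpha^*y+e\,\frac zw=f_0+f_1z+f_2w+f_3zw+e\,\frac zw,
$$
with constant vectors $f_k$. We show that $f_3=f_2=0$. As in \eqref{eq:residue} we have $\alpha a=0$, so that
$$
a\alpha^*=0,\qquad d\alpha^*=\alpha^*.
$$

Let $\kappa$ be the coefficient of $zw$ in $R_0$. Divide $RD=0$ by $|z|^4$, let $z\to\infty$ along a ray, and average over the rays. This gives $\kappa d=0$. Hence $f_3=\kappa\alpha^*y=\kappa d\alpha^*y=0$. The coefficient of $zw^2$ in $DR\alpha^*y=0$ now gives $df_2=0$.

Expand $R=\alpha^*w/z+R_1(w)+O(z)$ along $z=0$. The residue of $R^2=(1+zw)R$ gives $\alpha^*R_1+R_1\alpha^*=\alpha^*$. Multiplying on the left by $a$, we find $aR_1\alpha^*=0$. Since $R_1\alpha^*y=f_0+f_2w$, we get $af_2=0$. Thus $f_2=(a+d)f_2=0$.

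It follows that $wR\alpha^*y=ez+f_0w+f_1zw$. This vector is bi-affine and non-zero, lies in the range of $\Pi$, and vanishes at $z=0$. We obtain $v$ by dividing it by $1+zw$.
\end{proof}

\begin{lemma}\label{lem:rank-one}
Let $v:\bS^2\to\C^N$ be a non-zero affine mapping which vanishes at some point and satisfies $A(\omega)v=v$. Then $vv^*/|v|^2$ is an admissible field.
\end{lemma}

\begin{proof}
After a rotation, $\tilde v:=(1+zw)v=e_1z+e_2w+e_3zw$. Comparing coefficients in $D\tilde v=0$ gives
$$
ae_1=ae_2=de_3=be_1=0,\qquad be_3+de_1=b^*e_3+de_2=0,\qquad ae_3+be_2+b^*e_1=0.
$$
Since $a+d=I$, we get $ae_3=e_3$, $e_1=-be_3$ and $e_2=-b^*e_3$. The vector $e_3$ is orthogonal to $\ker a$, hence to $e_1$ and $e_2$. Moreover $e_2^*e_1=-e_3^*be_1=0$. Multiplying the last displayed relation by $e_3^*$ gives $|e_3|^2=|e_1|^2+|e_2|^2$. Therefore $|\tilde v|^2=|e_3|^2zw(1+zw)$, and
$$
(1+zw)\frac{vv^*}{|v|^2}=\frac{(e_1z+e_2w+e_3zw)(e_1^*w+e_2^*z+e_3^*zw)}{|e_3|^2\,zw}.
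$$
This is a combination of $1,z,w,zw,z/w$ and $w/z$, each of which is annihilated by $\dd_z^2\dd_w^2$.
\end{proof}

\begin{proposition}\label{prop:decomposition}
Every admissible field is a sum $\sum_kv_kv_k^*/|v_k|^2$. The $v_k$ are non-zero affine mappings, pairwise orthogonal at every point of $\bS^2$. Each of them satisfies $A(\omega)v_k=v_k$ and vanishes at some point of $\bS^2$.
\end{proposition}

\begin{proof}
Take $v$ as in Lemma \ref{lem:section}. By Lemma \ref{lem:rank-one}, the difference $\Pi-vv^*/|v|^2$ is an admissible field of smaller rank, and its range is orthogonal to $v$. We conclude by induction on the rank.
\end{proof}

\section{Petals and block form of the symbol}\label{sec:petals}

\begin{definition}
A \emph{petal} of $P$ is a triple $(q,g,s)$, where $q$ is a Lorentz form, $g$ is a unit vector of $\C^N$, and $s:\R^4\to\C^N$ is a linear mapping which vanishes at some $X_0\neq0$ and satisfies
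$$
P(X)s(X)=q(X)\,g.
$$
Petals $(q_k,g_k,s_k)$ are \emph{orthogonal} if $g_j^*s_k=0$ whenever $j\neq k$.
\end{definition}

Evaluating at $e_0$ gives $s(e_0)=g$. Since $s^*Ps$ is real, the linear form $\ell:=g^*s$ is real. It is monic in $\tau$, and $s^*Ps=\ell q$.

Let $(q,g,s)$ and $(q,g',s')$ be petals with the same form $q$. Differentiating $s^*Ps'=q\,g^*s'$ with respect to $\tau$, at a real point where $q=0$ and thus $Ps=Ps'=0$, we find
\begin{equation}\label{eq:cone}
s^*s'=\dd_\tau q\cdot g^*s'\quad\text{on the real cone }\{q=0\}.
\end{equation}

The next lemma explains why bouquets have no tail.

\begin{lemma}\label{lem:no-tail}
Let $(q,g,s)$ be a petal and write $\ell=\tau+c\cdot\xi$. The point $c$ lies on the ellipsoid $\Sigma_q$. The distribution $\cE\big(ss^*/(\ell q)\big)$ is supported on the cone $\{(t,tx):t\geq0,\ x\in\Sigma_q\}$.
\end{lemma}

\begin{proof}
Since $q(X_0)=0$, we can assume after a change of frame that $q=\tau^2-|\xi|^2$ and $X_0=(1,0,0,1)$. By \eqref{eq:cone} we have $2\tau\ell=|s|^2$ on the real cone. So $\ell$ is non-negative on its upper half, and vanishes at $X_0$. Hence $\ell=\tau-\xi_3$, and $c=(0,0,-1)$ lies on $\Sigma_q=\bS^2$.

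The entries of $s$ vanish at $X_0$, so they are combinations of $\ell,\xi_1,\xi_2$. The entries of $ss^*/(\ell q)$ are then combinations of
$$
\frac{\ell}{q},\qquad\frac{\xi_i}{q},\qquad\frac{\xi_i\xi_j}{\ell q},\qquad i,j\in\{1,2\}.
$$
The first two kinds give derivatives of $\cE(1/q)=\frac1{2\pi}\delta(t^2-|x|^2)\mathbf 1_{t>0}$, which is supported on the light cone. Integrating this measure along the half-lines directed by $\dd_t-\dd_3$ gives
$$
\cE\Big(\frac1{\ell q}\Big)=\frac1{4\pi(t+x_3)}\quad\text{for }t>|x|,
$$
and $0$ for $t<|x|$. Inside the light cone this function depends neither on $x_1$ nor on $x_2$. So $\dd_i\dd_j\cE(1/(\ell q))$ is also supported on the light cone.
\end{proof}

\begin{lemma}\label{lem:block}
Let $(q_k,g_k,s_k)$, for $1\leq k\leq p$, be orthogonal petals, and let $\ell_k:=g_k^*s_k$. The vectors $g_k$ are orthonormal. Let $V_0$ be their orthogonal complement. In the decomposition $\C^N=V_0\oplus\C g_1\oplus\cdots\oplus\C g_p$ we have
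$$
P=\begin{pmatrix}P_0&C(\xi)\\C(\xi)^*&\diag(m_1,\ldots,m_p)\end{pmatrix},
$$
where the columns $c_k$ of $C$ satisfy conditions {\rm(a)} and {\rm(b)} of the introduction, and
\begin{equation}\label{eq:columns}
P_0c_k=\ell_kc_k,\qquad\ell_km_k-|c_k|^2=q_k.
\end{equation}
Moreover
\begin{equation}\label{eq:inverse}
P^{-1}=(P_0^{-1}\oplus0)+\sum_k\frac{s_ks_k^*}{\ell_kq_k},\qquad\det P\cdot\prod_k\ell_k=\det P_0\cdot\prod_kq_k.
\end{equation}
\end{lemma}

\begin{proof}
Evaluating $g_j^*s_k=0$ at $e_0$ shows that the $g_k$ are orthonormal. We can write $s_k=\ell_kg_k-c_k$, where $c_k$ takes its values in $V_0$. Since $s_k(e_0)=g_k$, the mapping $c_k$ does not depend on $\tau$. A point $X_0\neq0$ where $s_k$ vanishes lies on $\{q_k=0\}$, so its component $\xi$ is non-zero, and $c_k$ vanishes there. This is (b).

Let $P_0,C,M$ be the blocks of $P$. The equation $Ps_k=q_kg_k$ reads
$$
\ell_k\,Cg_k=P_0c_k,\qquad\ell_kM_{jk}-(Cg_j)^*c_k=\delta_{jk}q_k .
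$$
The coefficient of $\tau$ in the first relation gives $Cg_k=c_k$. For $j\neq k$, the coefficient of $\tau$ in the second gives $M_{jk}=0$, and then $c_j^*c_k=0$. This proves (a) and \eqref{eq:columns}.

Let $T$ be the matrix which is the identity on $V_0$ and maps $g_k$ to $s_k$. Then $\det T=\prod_k\ell_k$ and $T^*PT=P_0\oplus\diag(\ell_kq_k)$, which gives \eqref{eq:inverse}.
\end{proof}

Observe that $P_0$ is again the symbol of a symmetric hyperbolic system. The previous two sections can now be summed up as follows.

\begin{proposition}\label{prop:petals}
If $W$ is thin, there is a family of orthogonal petals, possibly empty, for which $\det P_0$ has no curved factor.
\end{proposition}

\begin{proof}
Let $q$ be a curved factor of $\det P$, with exponent $\nu$. By Proposition \ref{prop:quadric} we have $q=\tau^2-|\xi|^2$ in a suitable frame. Lemma \ref{lem:admissible} and Proposition \ref{prop:decomposition} provide $\nu$ affine mappings $v_k$. Let $s_k$ be the linear mapping such that $s_k(1,-\omega)=v_k(\omega)$. It vanishes at a non-zero real point.

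The quadratic mapping $Ps_k$ vanishes on the real cone $\{q=0\}$, so it equals $q\,g_k$ for a constant vector $g_k$. This vector is non-zero, because $P$ is generically invertible, and we rescale so that $|g_k|=1$. We have obtained $\nu$ petals. They are orthogonal by \eqref{eq:cone}, since a linear form which vanishes on the cone is zero.

We do this for every curved factor, returning each time to the original frame. Two petals with distinct forms $q_j\neq q_k$ satisfy
$$
q_j\,g_j^*s_k=s_j^*Ps_k=q_k\,s_j^*g_k .
$$
The irreducible quadric $q_k$ thus divides the linear form $g_j^*s_k$, which must be zero. So the whole family is orthogonal. By \eqref{eq:inverse}, no curved factor is left in $\det P_0$.
\end{proof}

\section{Huygens' principle in three space variables}\label{sec:three}

It remains to understand the systems without curved factors.

\begin{proposition}\label{prop:flat}
Assume that $\supp W$ lies in a curved set and that $\det P$ has no curved factor. Then the matrices $A_j$ commute.
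\end{proposition}

\begin{proof}
Outside a closed semi-algebraic set $Z$ of dimension at most one, $W$ is supported on a smooth semi-algebraic surface $Y$ with non-zero Gauss curvature. Let $\nu(x)$ be a unit normal of $Y$ at $x$, and let
$$
Y':=\{x\in Y:\ x\cdot\nu(x)\text{ is an eigenvalue of }A(\nu(x))\}.
$$

Near a point of $Y\setminus Y'$, write $W=\sum_{k\leq m}w_k\otimes\delta^{(k)}(\sigma)$, where $\sigma$ is the signed distance to $Y$ and the $w_k$ are distributions on $Y$. The coefficient of $\delta^{(m+1)}(\sigma)$ in \eqref{eq:W} gives $(A(\nu)-(x\cdot\nu)I)w_m=0$. Hence $w_m=0$, and by induction $W=0$ near this point. Thus $\supp W\subset Z\cup Y'$.

Suppose that $\dim Y'=2$. Then $Y'$ contains an open piece of $Y$ on which the Gauss mapping has an inverse $\xi\mapsto x(\xi)$, which we extend with homogeneity $0$. The function $x(\xi)\cdot\xi$ is an eigenvalue of $A(\xi)$ on an open cone. Its gradient is $x(\xi)$, so its Hessian has rank $2$. This gives a curved factor, which is excluded.

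So $\supp W$ lies in a semi-algebraic set of dimension at most one. The distribution attached to the pair $(A_i,A_j)$ is the direct image of $W$ under $x\mapsto(x_i,x_j)$. It is therefore thin in $\R^2$, and Corollary \ref{cor:plane} shows that $A_i$ and $A_j$ commute.
\end{proof}

\begin{proof}[Proof of Theorem I]
1) implies 2), because $\Sigma$ is a curved set.

\smallskip\noindent
Assume 2). Then $W$ is thin. Take petals as in Proposition \ref{prop:petals}, and let $W_0$ be the distribution attached to $P_0$. By \eqref{eq:inverse} and Lemma \ref{lem:no-tail},
$$
\supp W_0\subset\supp W\cup\bigcup_k\Sigma_{q_k},
$$
which lies in a curved set. By Proposition \ref{prop:flat}, the space $V_0$ is an orthogonal sum of subspaces $V_\ell$, indexed by distinct linear forms $\ell$, such that $P_0=\ell I$ on $V_\ell$.

The first relation of \eqref{eq:columns} shows that $c_k$ takes its values in $V_{\ell_k}$. Note that $c_k\neq0$, since $q_k$ is irreducible. Hence $P$ is the direct sum of its restrictions to the mutually orthogonal subspaces
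$$
V_\ell\oplus\bigoplus_{k:\ \ell_k=\ell}\C g_k .
$$
By Lemma \ref{lem:block}, each restriction is a bouquet. This is 3).

\smallskip\noindent
Assume 3). The ray surface of a direct sum is the union of the ray surfaces of the summands, so we can suppose that $P$ is the bouquet \eqref{eq:bouquet}, with $\ell=\tau+c\cdot\xi$. If $p=0$, then $W=\delta_cI$ and $\Sigma=\{c\}$. Suppose that $p\geq1$. Each form
$$
q_k=\Big(\frac{\ell+m_k}2\Big)^2-\Big(\frac{\ell-m_k}2\Big)^2-|c_k|^2
$$
is a Lorentz form, by (c). Let $g_1,\ldots,g_p$ be the last $p$ vectors of the basis, and let $s_k:=\ell g_k-c_k$. By (a) we have $Ps_k=q_kg_k$. By (b), the mapping $s_k$ vanishes at $(-c\cdot\nu_k,\nu_k)$. These are orthogonal petals, with $P_0=\ell I_r$. Equation \eqref{eq:inverse} and Lemma \ref{lem:no-tail} give
$$
\supp W\subset\{c\}\cup\bigcup_k\Sigma_{q_k}=\bigcup_k\Sigma_{q_k}.
$$
Since each $q_k$ divides $\det P$, this set lies in $\Sigma$.
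\end{proof}

A system is \emph{irreducible} if it is not an orthogonal sum of smaller ones. Equivalently, every Hermitian matrix which commutes with all the $A_j$ is scalar.

\begin{remark}\label{rmk:tangent}
By the proof of Lemma \ref{lem:no-tail}, the ellipsoid $\Sigma_{q_k}$ of a bouquet passes through $c$ with normal $\nu_k$. Suppose that $\nu_j$ and $\nu_k$ are not parallel. In suitable real coordinates, $c_j$ depends only on $(\xi_1,\xi_2)$ and $c_k$ only on $(\xi_1,\xi_3)$. The monomials $\xi_1^2,\xi_1\xi_2,\xi_1\xi_3,\xi_2\xi_3$ are independent, so (a) makes every value of $c_j$ orthogonal to every value of $c_k$. A bouquet therefore splits according to the directions of the $\nu_k$. In an irreducible bouquet, all the ellipsoids are tangent to one another at $c$.
\end{remark}

\begin{example}
Let $\beta$ and $\gamma$ be distinct non-zero real numbers. The system
$$
\begin{aligned}
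\dd_tu_1+\dd_1f-\dd_2g&=0,&\qquad(\dd_t+\beta\dd_3)f+\dd_1u_1+\dd_2u_2&=0,\\
\dd_tu_2+\dd_2f+\dd_1g&=0,&(\dd_t+\gamma\dd_3)g+\dd_1u_2-\dd_2u_1&=0
\end{aligned}
$$
is a bouquet, with $c_1=(\xi_1,\xi_2)$ and $c_2=(-\xi_2,\xi_1)$. At time $1$ a flash is concentrated on the two ellipsoids
$$
x_1^2+x_2^2+(2x_3/\beta-1)^2=1\qquad\text{and}\qquad x_1^2+x_2^2+(2x_3/\gamma-1)^2=1,
$$
and nothing remains between them or inside them.
\end{example}

\begin{example}\label{ex:many}
Let $K$ be a real antisymmetric $p\times p$ matrix of norm less than $1$, with no zero entry outside the diagonal. Choose a basis $a_1,\ldots,a_p,b_1,\ldots,b_p$ of $\R^{2p}$ such that
$$
a_j\cdot a_k=b_j\cdot b_k=\delta_{jk},\qquad a_j\cdot b_k=K_{jk}.
$$
Then $\ell=\tau$, $m_k=\tau+k\xi_3$ and $c_k=\xi_1a_k+\xi_2b_k$ define a real bouquet of size $3p$ with $p$ distinct ellipsoids.

This bouquet is irreducible. Indeed $g_k$ spans an eigenspace of $A_3$. A Hermitian matrix which commutes with the $A_j$ thus multiplies $g_k$, $a_k=A_1g_k$ and $b_k=A_2g_k$ by the same scalar. This scalar does not depend on $k$, because $a_j$ is not orthogonal to $b_k$ for $j\neq k$. The same argument shows that the previous example is irreducible.
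\end{example}

\section{The case of constant multiplicities}\label{sec:constant}

We return to an arbitrary dimension $n\geq2$. We shall use the following result.

\smallskip\noindent
{\bf Theorem} (\cite[Section 3]{KMY}, see also \cite{Agr}). {\em Let $n$ be odd and let $B\subset\R^n$ be a convex body with $C^\infty$ boundary, containing $0$ in its interior. For a unit vector $x$, let $S(t,x)$ be the $(n-1)$-volume of $B\cap\{x\cdot\xi=t\}$. If $\dd_t^kS(0,x)=0$ for all $k\geq n$ and all $x$, then $B$ is an ellipsoid.}

\begin{proposition}\label{prop:dirac}
Assume that $W$ is thin, and that the largest eigenvalue $\lambda$ of $A(\xi)$ has constant multiplicity on $\R^n\setminus0$. Then either all the $A_j$ are scalar, or $n$ is odd and $L$ has a non-zero Dirac system as an orthogonal summand.
\end{proposition}

\begin{proof}
The function $\lambda$ and its projector $\Pi$ are analytic on $\R^n\setminus0$. Moreover $\lambda$ is the support function of a compact convex set. As $\lambda$ is differentiable, each supporting hyperplane meets this set in a single point. So the set is either a point or has non-empty interior. In the first case $\lambda$ is linear, hence equal to the smallest eigenvalue $-\lambda(-\xi)$, and the $A_j$ are scalar.

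In the second case we have $\lambda>0$ on $\R^n\setminus0$ after a change of frame. Then $B:=\{\lambda\leq1\}$ is a convex body with analytic boundary. This boundary has positive curvature on an open set, so it contains a convex point, and $n$ is odd by Proposition \ref{prop:sections}.

Define $J(t,x)$ by \eqref{eq:J}, the integral being now taken over the whole of $\dd B$. It is analytic on the connected set of the $(t,x)$, with $x\neq0$, for which the hyperplane $\{x\cdot\xi=t\}$ meets the interior of $B$. By convexity it agrees with the local integral near the tangent hyperplane at a convex point. By Proposition \ref{prop:sections} and analytic continuation,
\begin{equation}\label{eq:degree}
J(t,x)\text{ is a polynomial in }t\text{ of degree at most }n-2\text{ on this set.}
\end{equation}

The section function of $\{\lambda\leq\rho\}$ is $\rho^{n-1}S(t/\rho,x)$. Differentiating at $\rho=1$ gives
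$$
\operatorname{tr}J=\operatorname{rank}\Pi\cdot\big((n-1)S-t\,\dd_tS\big).
$$
Thus $\dd_t^kS(0,x)=0$ for $k\geq n$, and $B$ is an ellipsoid. It follows that $\lambda=c\cdot\xi+\sqrt{Q(\xi)}$ with $Q$ positive definite.

After another change of frame we have $\lambda=|\xi|$, and \eqref{eq:degree} holds in the new frame as well. Let $\Pi_{(l)}$ be the component of degree $l$ of $\Pi$ in spherical harmonics. By the Funk--Hecke formula, the component of degree $l$ of $J(t,\cdot)$ on the unit sphere is
$$
(1-t^2)^{\frac{n-3}2}\,C_l(t)\,\Pi_{(l)},
$$
where $C_l$ is a polynomial of degree exactly $l$. By \eqref{eq:degree} we get $\Pi_{(l)}=0$ for $l\geq2$. Hence $\Pi(\omega)+\Pi(-\omega)$ does not depend on the unit vector $\omega$. It is the orthogonal projector onto the sum of the eigenspaces of $A(\omega)$ for $1$ and $-1$. Its range is therefore invariant under all the $A_j$, and $A(\xi)^2=|\xi|^2I$ there.
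\end{proof}

\begin{proof}[Proof of Theorem II]
If $L$ satisfies Huygens' principle, then $W$ is thin and Proposition \ref{prop:dirac} applies. The orthogonal complement of the Dirac summand found in its proof is the sum of the remaining eigenspaces. The system which it carries again has constant multiplicities and a thin distribution, so we conclude by induction on $N$.

Conversely, transport equations satisfy Huygens' principle. For a Dirac system we have, in a suitable frame,
$$
P^{-1}=\frac{\tau I-A(\xi)}{\tau^2-|\xi|^2}.
$$
So $\cE(P^{-1})$ is a derivative of the fundamental solution of the wave equation, which is supported on the light cone when $n\geq3$ is odd.
\end{proof}

\begin{remark}
The direct implication of Theorem II uses only the thinness of $W$. Without an assumption on the multiplicities, thinness is weaker than Huygens' principle. For $n=3$ it holds for every system with $A_3=0$, since $W$ is then supported in a plane. This is the reason for the curvature condition in statement 2) of Theorem I.
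\end{remark}

\end{document}
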